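\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}{\emph}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title{The congruence conditions admitted by a\\ partition regular matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Say that an infinite integer matrix $A$ admits a sequence $(d_i)$ if every finite colouring of the natural numbers has a monochromatic image $Ax$ in which each $x_i$ is a multiple of $d_i$. Barber and Leader, answering a question of Hindman, Leader and Strauss, found an image partition regular matrix and a sequence that it does not admit.

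We determine all the possibilities for the set of sequences admitted by a matrix. They are exactly the $\mathbf{\Pi}^1_2$ sets that are closed under taking divisors and constant multiples. If the variables must have the same colour as the image then there is just one further restriction. In both cases two colours suffice to rule out each sequence that is not admitted.
\end{abstract}

\section{Introduction}

Let $A$ be an integer matrix with countably many rows, each having finitely many non-zero entries, and with columns indexed by $\N=\{1,2,\ldots\}$. Given a colouring of $\N$ and an integer vector $x$, we say that $Ax$ is \defn{monochromatic} if its entries are natural numbers of a single colour. The matrix is \defn{image partition regular} if every finite colouring has such an $x$.

For integer sequences $d$ and $x$, write $d\mid x$ if $d_i\mid x_i$ for all $i$. We say that $A$ \defn{admits} $d\in\N^\N$ if every finite colouring has a monochromatic image $Ax$ with $d\mid x$, and we write $D(A)$ for the set of sequences that $A$ admits. For example, the matrix of Hindman's finite sums theorem admits every sequence, since the variables can be replaced by sums of disjoint blocks of them.

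Hindman, Leader and Strauss \cite[Q8]{survey} asked whether partition regular systems always behave in this way. Barber and Leader \cite{bl} showed that they do not. For suitable integers $c_n$, the system consisting of $y$, the $x_{nj}$ and the expressions $x_{n1}+\cdots+x_{nn}+c_ny$ is image partition regular by a theorem of Barber, Hindman and Leader \cite{bhl}, but there is a 2-colouring in which one cannot have $2^n\mid x_{nj}$ for all $n$ and $j$. Related systems have since been used to separate the subrings of $\Q$ \cite{subgroups} and to show that partition regularity does not imply the columns property \cite{columns}. The relation between image and kernel partition regularity, which motivated \cite{bl}, is studied further in \cite{duality}.

So $D(A)$ can be a non-empty proper subset of $\N^\N$, and one would like to know what it can look like.

\begin{question}\label{q}
Which subsets of $\N^\N$ are of the form $D(A)$?
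\end{question}

[One example is easy. The system consisting of all $x_i$ and all $2x_1-x_i$ admits precisely the bounded sequences, because positivity forces $0<x_i<2x_1$. Positivity is used in the same way in \cite[Section 3]{maximality}.]

There are two immediate restrictions. Write $d\preceq e$ if $d\mid me$ for some $m\in\N$. If $A$ admits $e$ and $d\preceq e$, then $A$ admits $d$: given a colouring $c$, take a solution for the colouring $t\mapsto c(mt)$ and multiply it by $m$. The other restriction is one of definability. A set $D\subseteq\N^\N$ is $\mathbf{\Pi}^1_2$ if
\begin{equation}\label{pi}
 D=\{d:\text{for all }u\in\N^\N\text{ there is }v\in\N^\N\text{ with }(d,u,v)\in\mathcal B\}
\end{equation}
for some Borel set $\mathcal B$. This class includes all Borel, analytic and coanalytic sets; see \cite{kechris}. The definition of $D(A)$ has this form, with $u$ the colouring and $v$ coding $x$.

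Our main result is that there are no other restrictions.

\begin{theorem}\label{main}
A set $D\subseteq\N^\N$ is equal to $D(A)$ for some matrix $A$ if and only if
\begin{itemize}
\item[\rm(i)] $D$ is $\mathbf{\Pi}^1_2$, and
\item[\rm(ii)] whenever $e\in D$ and $d\preceq e$, we have $d\in D$.
\end{itemize}
Moreover, $A$ can be chosen so that for every $d\notin D$ there is a $2$-colouring with no monochromatic image $Ax$ satisfying $d\mid x$.
\end{theorem}

The question in \cite{survey} was posed for systems of equations, where the variables are themselves coloured. Accordingly, we say that $A$ \defn{colours its variables} if every $x_i$ is one of the entries of $Ax$, as it is in the example of Barber and Leader. Here a third restriction appears. Say that a finite set $\cE\subseteq\N^\N$ \defn{covers} $e$ if for every $t\in\N$ there is a $d\in\cE$ such that
\[
 e_i\mid t\ \Longrightarrow\ d_i\mid t\qquad\text{for all }i.
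\]

\begin{theorem}\label{coloured}
A set $D\subseteq\N^\N$ is equal to $D(A)$ for some matrix $A$ that colours its variables if and only if it satisfies {\rm(i)}, {\rm(ii)} and
\begin{itemize}
\item[\rm(iii)] every finite set that covers a member of $D$ contains a member of $D$.
\end{itemize}
Again $A$ can be chosen so that every $d\notin D$ is ruled out by a $2$-colouring.
\end{theorem}

To see that (iii) is necessary, suppose that $\cE$ covers $e$ and is disjoint from $D(A)$. Colour each $t$ by a $d\in\cE$ as in the definition of covering, and take the common refinement of this with a bad colouring for each member of $\cE$. If $Ax$ is monochromatic and $e\mid x$, then the $x_i$ all received the same $d$, so $d\mid x$, which is impossible. Thus $e\notin D(A)$.

Here are some special cases. The first says that any given congruence condition can be made to fail while only the conditions that trivially imply it fail with it.

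\begin{corollary}\label{examples}
For each of the following properties there is an image partition regular matrix that colours its variables and admits exactly the sequences $e$ with that property.
\begin{itemize}
\item[\rm(a)] $d\not\preceq e$, where $d$ is any fixed unbounded sequence.
\item[\rm(b)] At least one of $(e_{2i})$ and $(e_{2i-1})$ is bounded.
\item[\rm(c)] $\sum_i 1/e_i=\infty$.
\end{itemize}
\end{corollary}

One construction proves both theorems. We describe the matrix in Section~\ref{s:matrix} and the bad colourings in Section~\ref{s:colouring}. After some preparation in Section~\ref{s:sums}, we find the monochromatic images in Section~\ref{s:image}. The idea of solving infinitely many equations by giving them more and more summands, and using the structure of iterated sumsets of a dense colour class, comes from \cite{bhl} and \cite{columns}.

\section{The matrix}\label{s:matrix}

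Fix a set $D$ of the form \eqref{pi}, and a Borel isomorphism $\theta\mapsto(d^\theta,u^\theta)$ from $[1,2]$ to $\N^\N\times\N^\N$. Let $\Gamma$ be the set of $\theta\in[1,2]$ for which there is no $v$ with $(d^\theta,u^\theta,v)\in\mathcal B$. Then $\R\setminus\Gamma$ is analytic, and
\[
 \N^\N\setminus D=\{d^\theta:\theta\in\Gamma\}.
\]

To rule out $d^\theta$ we shall colour $t$ according to the fractional part of $\theta t\log t$. One of our variables will be called $g$. The matrix will force a monochromatic image to contain arithmetic progressions of difference $g$ at many different scales, and the ratios between these scales will leave only finitely many possibilities for $(\theta,g)$. For each possibility with $\theta\in\Gamma$, the image will have to certify an equation $x_i=\nu g$ that prevents $d^\theta_i$ from dividing $x_i$.

We first say what is meant by many scales. A family $\cR$ of non-empty finite subsets of $\N$ is \defn{$\kappa$-ample} if every non-empty finite $G\subseteq\N$ has a subset $F\in\cR$ with $|F|\geq\kappa|G|$. It is \defn{ample} if this holds for some $\kappa>0$. Write $\chi(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$, and let
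\[
 \Omega(\cR)=\Big\{\omega\in\R:\Big|\sum_{\rho\in F}\chi(\omega\log\rho)\Big|\geq\frac{|F|}2\text{ for all }F\in\cR\Big\}.
\]
The following is a standard application of near-orthogonality.

\begin{lemma}\label{bessel}
Let $\cR$ be $\kappa$-ample. For every finite $\Omega\subseteq\R$ there is an $F\in\cR$ such that, for all complex numbers $c_\omega$,
\[
 \frac1{|F|}\sum_{\rho\in F}\Big|\sum_{\omega\in\Omega}c_\omega\chi(\omega\log\rho)\Big|^2\leq\frac2\kappa\sum_{\omega\in\Omega}|c_\omega|^2.
\]
Furthermore, $\Omega(\cR)$ is finite.
\end{lemma}

\begin{proof}
Take $k$ so large that the numbers $\omega\log(1+1/k)$, $\omega\in\Omega$, are distinct mod~$1$, and let $G=\{k^{n-j}(k+1)^j:1\leq j\leq n\}$. For distinct $\omega,\omega'\in\Omega$, the average of $\chi((\omega-\omega')\log\rho)$ over $G$ is $O(1/n)$. So for large $n$ the inequality holds with $G$ in place of $F$ and $2$ in place of $2/\kappa$. Now pass to a subset $F\in\cR$ with $|F|\geq\kappa|G|$.

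If $\Omega\subseteq\Omega(\cR)$, choose $c_\omega$ of modulus $1$ with $c_\omega\sum_{\rho\in F}\chi(\omega\log\rho)\geq|F|/2$. By Cauchy--Schwarz the left-hand side is at least $|\Omega|^2/4$, so $|\Omega|\leq8/\kappa$.
\end{proof}

We describe the matrix by listing the linear expressions given by its rows. Put $h=x_1$, $g=x_2$ and $b=x_3$. Divide the other variables into blocks, the $m$th having size $2m+2$. If the $m$th block consists of $u_0,\ldots,u_m,v_0,\ldots,v_m$, let
\begin{equation}\label{parameter}
 \pi_m=\sum_{l=1}^m(u_l-u_0)+\sum_{l=1}^m(v_l-v_0).
\end{equation}
We call the $\pi_m$ \defn{parameters}, and give them other names as we use them.

For expressions $p$ and $\ell$, let $\Sigma_k(p,\ell)$ denote the list of $k$ expressions
\[
 p+t_1,\ \ldots,\ p+t_k,
\]
where $t_2,\ldots,t_k$ are parameters reserved for this list and $t_1=\ell-t_2-\cdots-t_k$. The members of the list add up to $kp+\ell$.

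For each $n\geq1$ set aside $3n-1$ parameters, said to be of \defn{stage} $n$, in such a way that infinitely many are left over. Those left over have stage $0$. Two of the parameters of stage $n$ are called $w_n$ and $\sigma_n$, and the others will be used in three lists of length $n$. Choose a sequence of pairs $(i_n,\nu_n)$ in $\{4,5,\ldots\}\times\N$ such that every pair occurs infinitely often and $x_{i_n}$ belongs to the block of a parameter of stage less than $n$. Consider the expressions
\begin{equation}\label{claim}
 h+w_n,\qquad \Sigma_n\big(h+w_n,\ n^2(x_{i_n}-\nu_ng)\big).
\end{equation}
Let $Z_n$ be the set of $n+1$ expressions obtained by subtracting $h$ from these, and let $Z_0=\{0,g,2g,\ldots,6g\}$. For a finite set $\Lambda\subseteq\{4,5,\ldots\}\times\N$ and $n_1\in\N$, put
\[
 Z(\Lambda,n_1)=Z_0\cup\bigcup\{Z_n:n\geq n_1,\ (i_n,\nu_n)\in\Lambda\}.
\]

A \defn{test} is a triple $(Z,F,m)$, where $Z$ is a finite subset of $\bigcup_{n\geq0}Z_n$, $F$ is a non-empty finite subset of $\N$, and $m\in\N$. There are countably many tests. A sequence of tests is a \defn{certificate} if there are an ample family $\cR$, a finite set $\Lambda$ and a number $n_1$ such that
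\begin{itemize}
\item[(C1)] every test $(Z,F,m)$ with $Z\subseteq Z(\Lambda,n_1)$ and $F\in\cR$ occurs in the sequence;
\item[(C2)] whenever $\theta\in\Gamma$, $g'\in\N$ and $2g'\theta\in\Omega(\cR)$, there is a pair $(i,\nu)\in\Lambda$ with $d^\theta_i\nmid\nu g'$.
\end{itemize}

\begin{lemma}\label{analytic}
The set of certificates is non-empty and analytic.
\end{lemma}

\begin{proof}
If $\cR$ consists of all non-empty finite sets then its two-element members show that $\Omega(\cR)=\{0\}$. So any sequence containing every test is a certificate.

Ampleness and (C1) are Borel conditions. For ample $\cR$, Lemma~\ref{bessel} shows that (C2) holds if and only if there are finitely many reals $\omega_1,\ldots,\omega_J$ such that $\Omega(\cR)\subseteq\{\omega_1,\ldots,\omega_J\}$ and, for all $j$ and $g'$, the number $\theta=\omega_j/(2g')$ either lies outside $\Gamma$, or lies in $[1,2]$ and has $d^\theta_i\nmid\nu g'$ for some $(i,\nu)\in\Lambda$. The second requirement is analytic. The first is Borel: by compactness, it says that every closed rational interval avoiding the $\omega_j$ is disjoint from $\Omega(\cR_0)$ for some finite $\cR_0\subseteq\cR$. The result follows because analytic sets are closed under projections and under countable unions and intersections.
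\end{proof}

A \defn{node} is a non-empty finite sequence of natural numbers, and a \defn{root} is a node of length one. The children of $s$ are $(s,1),(s,2),\ldots$, and the \defn{$j$th tree} consists of the nodes beginning with $j$. We label the non-root nodes with tests so that, in each tree,
\begin{itemize}
\item the labels along every infinite branch form a certificate;
\item any given certificate can be read along a branch, with infinitely many choices for the next node at every step.
\end{itemize}
This is possible by Lemma~\ref{analytic}. Indeed, writing $\mathcal T$ for the set of tests, the set of certificates is the projection of a non-empty closed subset of $(\mathcal T\times\N)^\N$. That closed set is the set of branches of a tree without leaves, and we need only repeat every child in this tree infinitely often.

Give the non-root nodes distinct numbers $N_s\in\N$. A non-root node $s$ with label $(Z,F,m)$ has parameters $W_s$, $X_s$ and $U_{s,\rho}$ for $\rho\in F$, together with those needed for the lists \eqref{p3} below. We use the parameters of stage $0$, each exactly once, for these purposes. Put $X_{(j)}=jg$ for the roots, and
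\[
 f_{(s,k)}=W_{(s,k)}-2W_{(s,k+1)}.
\]
The \defn{provisional expressions} are as follows. For every node $s$ we take
\begin{equation}\label{p1}
 h-X_s+W_{(s,1)}.
\end{equation}
For every non-root node $s$, with label $(Z,F,m)$ and $N=N_s$, we take
\begin{gather}
 h+z+U_{s,\rho}\qquad(z\in Z,\ \rho\in F),\label{p2}\\
 \Sigma_{N^2}\Big(h,\ N\big(X_s\pm m(U_{s,\rho}-\rho X_s)\pm N^2f_s\big)\Big)\qquad(\rho\in F),\label{p3}
\end{gather}
with all four choices of sign. As these expressions are written, each parameter of stage $0$ occurs in only finitely many of them. Enumerate them as $r_1,r_2,\ldots$ so that $r_n$ uses no member of $Z_{n'}$ with $n'>n$. We can do so because infinitely many of them are of type \eqref{p1}.

The rows of our matrix $A$ are $h$, $g$ and $b$ and, for each $n\geq1$, the \defn{rows of stage $n$}, which are the expressions \eqref{claim} together with
\begin{equation}\label{slack}
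 r_n+\sigma_n,\qquad\Sigma_n(b,n^2\sigma_n),\qquad\Sigma_n(b,-n^2\sigma_n).
\end{equation}
The purpose of \eqref{slack} is to allow finitely many provisional expressions to have the wrong colour. Let $A^+$ be obtained from $A$ by adding every variable $x_i$ as a row.

\section{The colouring}\label{s:colouring}

The next result shows that every sequence outside $D$ is ruled out by a 2-colouring, for $A$ and hence also for $A^+$.

\begin{proposition}\label{bad}
Let $\theta\in\Gamma$, and colour $t\in\N$ according to whether the fractional part of $\phi(t)=\theta t\log t$ is less than $1/2$. If $Ax$ is monochromatic then $d^\theta\nmid x$.
\end{proposition}

\begin{proof}
Let $C$ be the colour class containing the image. In particular $h$, $g$ and $b$ are positive. Adding up each list in \eqref{slack} gives $n^2|\sigma_n|<nb$, so $\sigma_n=0$ for $n\geq b$. We may therefore choose $j\geq h$ such that all the provisional expressions of the $j$th tree lie in $C$, and all its non-root nodes have $N_s\geq2h$.

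Suppose that a node $s$ of this tree has $X_s\geq h$, as the root does. Then $W_{(s,1)}>0$ by \eqref{p1}. If $f_{s'}$ vanished for every child $s'$ of $s$, then $W_{(s,1)}$ would be divisible by every power of $2$. So some child has $f_{s'}\neq0$. If its label is $(Z,F,m)$, then adding up the lists \eqref{p3} gives
\begin{equation}\label{ratio}
 X_{s'}>m|U_{s',\rho}-\rho X_{s'}|+N_{s'}^2-N_{s'}h\geq m|U_{s',\rho}-\rho X_{s'}|+N_{s'}^2/2
\end{equation}
for all $\rho\in F$. In particular $X_{s'}\geq h$. Continuing, we obtain an infinite branch on which \eqref{ratio} holds. Its labels form a certificate; let $\cR$, $\Lambda$ and $n_1$ witness this, with $\cR$ being $\kappa$-ample. Let $V\subseteq\Z$ be the set of values taken at $x$ by the expressions in $Z(\Lambda,n_1)$.

We claim that for every finite $V_0\subseteq V$ containing $0$, and every $F\in\cR$, there is an $\alpha\in\R$ with the following property, where $\alpha_\rho=\alpha+\theta\log\rho$.
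\begin{itemize}
\item[$(*)$] For each $\rho\in F$, the points $z\alpha_\rho$, $z\in V_0$, lie in a closed arc of $\R/\Z$ of length $1/2$.
\end{itemize}
Choose a finite $Z\subseteq Z(\Lambda,n_1)$ whose set of values is $V_0$. By (C1), for each $m$ the branch has a node $s$ with label $(Z,F,m)$. Write $X=X_s$ and $u_\rho=h+U_{s,\rho}$. By \eqref{p2} we have $u_\rho+V_0\subseteq C$, and by \eqref{ratio} we have $X\to\infty$ and $u_\rho/X\to\rho$ as $m\to\infty$. Hence, for $z\in V_0$,
\[
 \phi(u_\rho+z)-\phi(u_\rho)=z\big(\theta(1+\log X)+\theta\log\rho\big)+o(1).
\]
The claim follows on passing to a subsequence along which $\theta(1+\log X)$ and the $\phi(u_\rho)$ converge mod~$1$.

We first use $(*)$ to show that $V$ is finite. Since $2\cos2\pi u-\cos4\pi u\geq1$ for $|u|\leq1/4$, property $(*)$ implies that
\[
 |V_0|\leq2\Big|\sum_{z\in V_0}\chi(z\alpha_\rho)\Big|+\Big|\sum_{z\in V_0}\chi(2z\alpha_\rho)\Big|.
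\]
So $|V_0|^2$ is at most $5$ times the sum of the squares of the two moduli. Take $F$ from Lemma~\ref{bessel} with $\Omega=\{\theta z,2\theta z:z\in V_0\}$, and average over $\rho\in F$. We obtain $|V_0|^2\leq20|V_0|/\kappa$. Thus $|V|\leq20/\kappa$.

Now let $(i,\nu)\in\Lambda$. There are infinitely many $n\geq n_1$ with $(i_n,\nu_n)=(i,\nu)$, and for each of them $n^2(x_i-\nu g)$ is a sum of $n$ differences of members of $V$. Since $V$ is finite, it follows that
\begin{equation}\label{true}
 x_i=\nu g\qquad\text{for all }(i,\nu)\in\Lambda.
\end{equation}

Finally, apply $(*)$ with $V_0=\{0,g,\ldots,6g\}$ and any $F\in\cR$. Lift the seven points to a real interval of length $1/2$. Either $g\alpha_\rho\equiv1/2\pmod1$, or the six successive differences are equal and $g\alpha_\rho$ is within $1/12$ of an integer. In both cases $\chi(2g\alpha_\rho)$ has real part at least $1/2$. Summing over $\rho\in F$ shows that $2g\theta\in\Omega(\cR)$. By (C2) and \eqref{true}, there is an $i$ with $d^\theta_i\nmid x_i$.
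\end{proof}

\section{Sums in a colour class}\label{s:sums}

From now on a \defn{progression} is a residue class $a+q\Z$, and $q\in\N$ is its \defn{difference}. For a set $B$ of integers, $kB$ denotes the $k$-fold sumset, except in the usual notation $q\Z$. Our first lemma is a weak form of the finite addition theorems of S\'ark\"ozy \cite{sarkozy} and Lev \cite{lev}.

\begin{lemma}\label{sumset}
Let $B$ be a finite subset of a progression of difference $q$, with least element $a$ and greatest element $a'>a$. Suppose that $|B|-1\geq\epsilon(a'-a)/q$, where $\epsilon>0$, and let $M=\lceil2/\epsilon\rceil$. Then for $k\geq2M$ the set $kB$ contains every integer congruent to $ka$ mod $M!\,q$ in the interval
\[
 [\,ka+M(a'-a),\ ka'-M(a'-a)\,].
\]
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $q=1$. The image $\bar B$ of $B$ in $\Z/a'\Z$ contains $0$ and has size at least $\epsilon a'$. Let $H$ be the stabiliser of $M\bar B$. Kneser's theorem (see \cite[Chapter 4]{nathanson}) states that $|M\bar B|\geq M|\bar B+H|-(M-1)|H|$. If $\bar B\not\subseteq H$ then $|\bar B+H|\geq2|H|$, giving $|M\bar B|>M|\bar B|/2\geq a'$, which is absurd. So $M\bar B=H$, a subgroup of index at most $M$.

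Hence any multiple $n$ of $M!$ in $[Ma',(k-M)a']$ is congruent mod $a'$ to a member of $MB\subseteq[0,Ma']$. We reach $n$ by adding $k-M$ further terms, each equal to $0$ or $a'$.
\end{proof}

The \defn{density} of $S\subseteq\Z$ in a progression $P$ of difference $q$ is
\[
 \limsup_{n\to\infty}\frac q{\log n}\sum_{t\in S\cap P\cap[1,n]}\frac1t.
\]
We call $S$ \defn{$\delta$-rich} in $P$ if every progression contained in $P$ contains a progression in which $S$ has density at least $\delta$. We call $S$ \defn{large} if it is $\delta$-rich in some progression for some $\delta>0$.

If $S_1\cup\cdots\cup S_r$ is $\delta$-rich in $P$, then some $S_i$ is $(\delta/r)$-rich in a subprogression of $P$. For otherwise, shrinking $P$ once for each $i$, we reach a progression in all of whose subprogressions every $S_i$ has density less than $\delta/r$. In particular, the sets that are not large form a proper translation-invariant ideal.

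An \defn{$\eta$-shadow} of a set $C\subseteq\N$ on a progression $P$ is a set $Y\subseteq P$ such that
\begin{itemize}
\item[(S1)] $Y$ is $\eta$-rich in $P$;
\item[(S2)] for every progression $P'\subseteq P$, the set $Y\cap P'$ is syndetic (it meets every sufficiently long interval of $\Z$);
\item[(S3)] for every finite $H\subseteq Y$ and every $Q\in\N$, the set $\{t\in Q\Z:t+H\subseteq C\}$ is large.
\end{itemize}
By (S2) and (S3), a set with a shadow on $P$ meets every subprogression of $P$.

\begin{lemma}\label{shadow}
For every $r$-colouring of $\N$ and every progression $P_0$, some colour class has a $(1/r)$-shadow on a subprogression of $P_0$.
\end{lemma}

\begin{proof}
The ultrafilters on $\Z$ all of whose members are large form a non-empty closed translation-invariant subset of $\beta\Z$. Take a minimal non-empty closed invariant subset of this. For each $Q$, some point of the minimal set contains $Q\Z$, so by compactness it has a point $\cU$ containing every $Q\Z$.

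For $S\subseteq\Z$ let $S^*=\{t:S-t\in\cU\}$. This is the set of times at which the orbit of $\cU$ visits an open set, so by minimality it is empty or syndetic. The map $S\mapsto S^*$ preserves Boolean operations, fixes every progression, and sends $\N$ to $\Z$. Hence the sets $C^*$, for $C$ a colour class, partition $\Z$, and one of them is $(1/r)$-rich in some $P\subseteq P_0$. Let $Y=C^*\cap P$. Then (S2) holds because $Y\cap P'=(C\cap P')^*$ is non-empty, and (S3) holds because the set in question belongs to $\cU$.
\end{proof}

Shadows allow us to fill in the lists $\Sigma_k$ subject to congruences. It is important that the bound $k_0$ below does not depend on the moduli.

\begin{lemma}\label{fill}
For every $\eta>0$ there is a $k_0$ with the following property. Let $Y$ be an $\eta$-shadow on a progression of difference $q$. Let $y\in Y$, $\ell\in q\Z$ and $k\geq k_0$, and let $R_2,\ldots,R_k\subseteq q\Z$ be progressions, all but at most one of which contain $0$. Then there are $t_1,\ldots,t_k\in Y-y$ with sum $\ell$ such that $t_l\in R_l$ for $l\geq2$.
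\end{lemma}

\begin{proof}
Let $k_0=2\lceil4/\eta\rceil+3$ and $Y'=Y-y$. We may assume that $R_3,\ldots,R_k$ all contain $Q\Z$ for some $Q$. Choose $t_2\in Y'\cap R_2$, and a progression $P'\subseteq Q\Z$ in which $Y'$ has density at least $\eta$. Lemma~\ref{sumset} applies with $\epsilon=\eta/2$ to $Y'\cap P'\cap[1,n]$ for arbitrarily large $n$. So $(k-2)(Y'\cap P')$ contains arbitrarily long runs of consecutive terms of one progression $P''\subseteq q\Z$. By (S2), the set $(\ell-t_2-Y')\cap P''$ is syndetic, so it meets one of these runs.
\end{proof}

\section{The monochromatic image}\label{s:image}

Together with Proposition~\ref{bad}, the following completes the proofs of Theorems \ref{main} and~\ref{coloured}.

\begin{proposition}\label{good}
Let $e\in D$. If $D$ satisfies {\rm(ii)} then $A$ admits $e$. If $D$ satisfies {\rm(ii)} and {\rm(iii)} then $A^+$ admits $e$.
\end{proposition}

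\begin{proof}
We treat the two assertions together, calling them the first and second cases. Fix a finite colouring $c$ of $\N$.

\medskip\noindent\emph{Step 1: good colours.}
In the first case let $\cF$ be the filter on $\Z$ generated by the sets $Q\Z$. In the second case include also the generators
\[
 T(d,a)=\{t\in\Z:e_i\mid t\text{ and }d_i\nmid at\text{ for some }i\}\qquad(d\notin D,\ a\in\N).
\]
We claim that every member of $\cF$ contains a progression. Each generator is a union of progressions, and $T(d,aa')\subseteq T(d,a)$, so it is enough to show that $Q\Z\cap\bigcap_{d\in\cE}T(d,a)$ is non-empty when $\cE$ is finite and disjoint from $D$. For $d\in\cE$ put $d'_i=d_i/\gcd(d_i,aQ)$. Then $d\preceq d'$, so $d'\notin D$. By (iii) the sequences $d'$ do not cover $e$. Thus there is a $t$ such that for each $d\in\cE$ some $i$ has $e_i\mid t$ and $d_i'\nmid t$. Now $Qt$ lies in the intersection.

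Call $C\subseteq\N$ \defn{$\eta$-good} if every member of $\cF$ contains a progression on which $C$ has an $\eta$-shadow, and \defn{good} if it is $\eta$-good for some $\eta>0$. A good set meets every member of $\cF$. Every $r$-colouring has a $(1/r)$-good class, since otherwise we could intersect $r$ members of $\cF$ and contradict Lemma~\ref{shadow}.

If $T\in\cF$ and $k\in\N$ then $\{t:kt\in T\}\in\cF$, because multiplication by $k$ maps $T(d,ka)$ into $T(d,a)$. Also, dilating a set, its shadow and the progression by $k$ preserves (S1)--(S3). So any subset of $\N$ containing a dilate of a good set is good.

Fix $\eta>0$ such that all the good classes of $c$ are $\eta$-good, and let $k_0$ be given by Lemma~\ref{fill}.

\medskip\noindent\emph{Step 2: the colour, and the values of $g$ and $h$.}
Choose $n_0\geq k_0$ such that each of $\pi_1,\ldots,\pi_{k_0}$ occurs in a row of stage less than $n_0$. Call a parameter, and its block, \defn{early} if it occurs in such a row or if its block contains some $x_{i_n}$ with $n<n_0$. There are finitely many early parameters. They consist of all the parameters of stages $1,\ldots,n_0-1$ and some of stage $0$.

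We set every variable in an early block equal to $g$, whose value we are about to choose. Then the early parameters vanish, and each row of stage less than $n_0$ becomes either $b$ or $h+jg$ with $|j|\leq K$, for some $K\geq6$ depending only on $n_0$. Let $Q_0$ be a common multiple of $e_1$, $e_2$, $e_3$ and the $e_i$ for which $x_i$ is in an early block.

For each good class $C$ fix an $\eta$-shadow $Y_C$ on a progression $P_C\subseteq Q_0\Z$. Choose $L$ such that each $Y_C$ meets every interval $[n,n+L]$. Given $t\in\N$, colour $n$ by a tuple $(u_C)$ with $0\leq u_C\leq L$ and $nt+u_C\in Y_C$ for all good $C$. By van der Waerden's theorem there is an $L'$, independent of $t$, such that for some $k\leq L'$ every $Y_C$ contains $2K+1$ equally spaced points with spacing $kt$. Take $t$ in a good class of the colouring $t\mapsto(c(t),c(2t),\ldots,c(L't))$, and put $g=kt$. By Step~1, the class $C$ of $c$ containing $g$ is good. This will be our colour.

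Write $Y=Y_C$ and $P=P_C$, and let $q$ be the difference of $P$, so that $Q_0\mid q$ and $q\mid g$. By (S3), the set
\[
 S=\{u\in P:u+jg\in C\text{ for all }|j|\leq K\}
\]
is large, and so is $\delta$-rich in some progression for some $\delta>0$. Choose $h\in S$ in that progression. Then $P=h+q\Z$, and every $h+Q\Z$ contains a progression in which $S$ has density at least $\delta$.

\medskip\noindent\emph{Step 3: the certificate.}
Let $\cR$ be the family of non-empty finite sets $F\subseteq\N$ with the following property. For every $\lambda>1$ there is a $\gamma>0$ such that every $h+Q\Z$ contains a progression $P'$, of difference $q'$ say, for which there are arbitrarily large real $X$ with
\begin{equation}\label{heavy}
 |S\cap P'\cap[\rho X,\lambda\rho X]|\geq\gamma X/q'\qquad\text{for all }\rho\in F.
\end{equation}

We claim that $\cR$ is $(\delta/3)$-ample. Let $G\subseteq\N$ be finite and non-empty. Given $\lambda$ and $Q$, choose $P'\subseteq h+Q\Z$ in which $S$ has density at least $\delta$, and put
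\[
 \psi(u)=\frac{q'}{\log\lambda}\sum_{\substack{t\in S\cap P'\\ u\leq\log t\leq u+\log\lambda}}\frac1t.
\]
Then $\psi(u)\leq1+o(1)$ as $u\to\infty$, and $\limsup_{v\to\infty}v^{-1}\int_0^v\psi\geq\delta$. So the set of $u\geq0$ with $\psi(u)\geq\delta/2$ has upper Lebesgue density at least $\delta/2$ at infinity. By averaging, there are arbitrarily large $u$ such that $\psi(u+\log\rho)\geq\delta/2$ for at least $\delta|G|/3$ of the $\rho\in G$. The same set $F\subseteq G$ of such $\rho$ arises for an unbounded set of $u$, and it satisfies \eqref{heavy} with $X=\exp u$ and $\gamma=(\delta/2)\log\lambda$. Since $G$ has finitely many subsets, one $F$ works for infinitely many $Q$ of the form $n!$, and hence for all $Q$. Likewise one $F$ works for a sequence of $\lambda$ tending to $1$, and hence for all $\lambda$. This proves the claim.

By Lemma~\ref{bessel}, there are only finitely many pairs $(\theta,g')\in\Gamma\times\N$ with $2g'\theta\in\Omega(\cR)$. For each of them we can find $(i,\nu)$, with $i$ as large as we please, such that
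\[
 e_i\mid\nu g,\qquad d^\theta_i\nmid\nu g',\qquad\text{and, in the second case, }\nu g\in C.
\]
Indeed, in the first case $d^\theta\not\preceq e$ by (ii), so $d^\theta_i\nmid e_ig'$ for infinitely many $i$, and we take $\nu=e_i$. In the second case we take $\nu g$ in $C\cap g\Z\cap T(d^\theta,g'd^\theta_1\cdots d^\theta_n)$; the index $i$ that witnesses this exceeds $n$.

Let $\Lambda$ consist of one such $(i,\nu)$ for each $(\theta,g')$, and set $x_i=\nu g$ for $(i,\nu)\in\Lambda$. Call these variables, and the parameters of their blocks, \defn{special}. We choose the indices so that the special variables lie in distinct blocks, none of them early, and so that each positive stage has at most one special parameter. Let $n_1\geq n_0$ exceed the stages of all special parameters. Then (C2) holds, so an enumeration of precisely the tests named in (C1) is a certificate. Fix one.

\medskip\noindent\emph{Step 4: the allowed values of a parameter.}
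Consider a parameter $\pi_m$ that is not early, so that $m>k_0$. Let $Q$ be a common multiple of $q$ and the $e_i$ belonging to its block. In the notation of \eqref{parameter}, we may suppose by symmetry that no $v_l$ is special. Set all the non-special $u_l$ equal to one element of $C\cap Q\Z$. As $C$ is $\eta$-good, it has an $\eta$-shadow on a subprogression of $Q\Z$, of difference $q'$ say. By Lemma~\ref{fill} and (S3), every multiple of $q'$ is of the form $\sum_l(v_l-v_0)$ with $v_0,\ldots,v_m\in C\cap Q\Z$.

Thus $\pi_m$ can be given any value in a certain progression contained in $q\Z$, and this progression contains $0$ unless $\pi_m$ is special. We call these values \defn{allowed}. Whenever we give a parameter an allowed value, we fix the variables of its block in the manner just described. Each of them is then a multiple of $q$ and of the corresponding $e_i$, and in the second case it lies in $C$. It remains to choose allowed values for the parameters, and a value $b\in P$, that put all the rows of $A$ in $C$.

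\medskip\noindent\emph{Step 5: the parameters of stage $0$.}
Call a tree \defn{idle} if it has an early or special parameter. There are finitely many idle trees. In them, give the special parameters any allowed values and set the others to $0$.

In each remaining tree we follow a branch along which our certificate is read. We shall arrange that all the expressions \eqref{p1} and \eqref{p3} of the tree lie in $C$, and that $h+U_{s,\rho}\in S$ at the nodes of the branch. All parameters not mentioned below are set to $0$.

Suppose that we have reached $s$, and that $X_s\in q\Z$ has been chosen. Let $(Z,F,m)$ be the next test, so that $F\in\cR$. Put $\rho^*=\max F$ and $\lambda=1+1/(4m\rho^*)$, and take $\gamma$ from the definition of $\cR$. Let $\epsilon=\gamma/(4\rho^*)$ and $M=\lceil2/\epsilon\rceil$. Among the infinitely many choices for the next node, take $s'=(s,k)$ with
\[
 N=N_{s'}>4M\rho^*.
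\]
Let $Q$ be a multiple of $q$ all of whose multiples are allowed for the parameters of $(s,1),\ldots,(s,k)$.

Since $C$ meets every subprogression of $P$, there is an $f\in Q\Z$ with $h-X_s+2^{k-1}f\in C$. Put $W_{(s,l)}=2^{k-l}f$ for $l\leq k$. Then the expression \eqref{p1} for $s$ lies in $C$. Also $f_{s'}=f$, while $f_{(s,l)}=0$ for $l\neq k$.

Take $P'\subseteq h+Q\Z$ and a very large $X$ as in \eqref{heavy}; the implied constants below are independent of $X$. Let $X_{s'}$ be a multiple of $Q$ within $Q$ of $X$, and choose $U_{s',\rho}\in Q\Z$ with $h+U_{s',\rho}\in S\cap P'\cap[\rho X,\lambda\rho X]$. Then $m|U_{s',\rho}-\rho X_{s'}|\leq X/4+O(1)$, so each of the numbers
\[
 \ell=X_{s'}\pm m(U_{s',\rho}-\rho X_{s'})\pm N^2f
\]
is a multiple of $q$ lying in $[X/2,2X]$. To fill in the corresponding list \eqref{p3}, we must write $N^2h+N\ell$ as a sum of $N^2$ elements of $C$, all but the first of which lie in $h+Q\Z$.

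Let $B=S\cap P'\cap[1,2\rho^*X]$, a subset of $C\cap(h+Q\Z)$. Its least element $a$ does not depend on $X$, and its greatest element is at least $X$. By \eqref{heavy}, Lemma~\ref{sumset} applies with our choice of $\epsilon$. So $(N^2-1)B$ contains every integer congruent to $(N^2-1)a$ mod $M!\,q'$ in
\[
 I=[\,(N^2-1)a+2M\rho^*X,\ (N^2-1-M)X\,].
\]
The residue class of $N^2h+N\ell-(N^2-1)a$ mod $M!\,q'$ is contained in $P$, so contains some $p\in C$. There are finitely many such classes, so we may take $p=O(1)$. Since $N/2>2M\rho^*$ and $2N<N^2-1-M$, the number $N^2h+N\ell-p$ lies in $I$ when $X$ is large. It therefore lies in $(N^2-1)B$, as required.

This completes the inductive step. At nodes off the branch, the expressions \eqref{p1} and \eqref{p3} are all equal to $h$.

\medskip\noindent\emph{Step 6: the remaining parameters, and the value of $b$.}
Fix $y^*\in Y$. We deal with the stages $n=n_0,n_0+1,\ldots$ in order. When we reach stage $n$, the variable $x_{i_n}$ already has a value, which is a multiple of $q$.

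We begin with \eqref{claim}. If $x_{i_n}=\nu_ng$ and stage $n$ has no special parameter, set the parameters of \eqref{claim} to $0$. Then every member of $Z_n$ vanishes. Otherwise choose $y\in Y$ with $y-h$ allowed for $w_n$. Lemma~\ref{fill} gives $t_1,\ldots,t_n\in Y-y$ with sum $n^2(x_{i_n}-\nu_ng)$ and with $t_2,\ldots,t_n$ allowed. By (S3) there is a $t$ such that $t+y$ and all the $t+y+t_l$ lie in $C$, and such that $w_n=t+y-h$ is allowed. Either way, the rows \eqref{claim} lie in $C$.

Now $r_n$ has a value, and this value lies in $P$. If $r_n\in C$ and stage $n$ has no special parameter, set the remaining parameters of stage $n$ to $0$. Otherwise call $n$ \defn{exceptional}. In that event choose an allowed $\sigma_n$ with $r_n+\sigma_n\in C$, and use Lemma~\ref{fill} to give allowed values to the parameters of the two lists in \eqref{slack} so that all their terms $t_1,\ldots,t_n$ lie in $Y-y^*$.

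We claim that only finitely many $n$ are exceptional. Every member of $Z(\Lambda,n_1)$ has a value in $\{0,g,\ldots,6g\}$. So the expressions \eqref{p2} on our chosen branches lie in $C$, by the definition of $S$. Any other expression \eqref{p2} is equal to $h+z\in C$, unless $U_{s,\rho}$ is special. The expressions \eqref{p1} and \eqref{p3} lie in $C$ if their tree is not idle. In an idle tree they are equal to $h$, unless they belong to the root or contain a special parameter. Hence all but finitely many $r_n$ lie in $C$, which proves the claim.

The rows involving $b$ therefore all have the form $b+t$, with $t$ in a finite subset of $Y-y^*$. By (S3) we can choose $b\in P$ so that they all lie in $C$. Now every row of $A$ lies in $C$ and $e\mid x$. In the second case every variable lies in $C$ as well.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Corollary~\ref{examples}]
Each property defines a Borel set that satisfies (ii) and contains the constant sequences, so we need only check (iii). Let $\cE$ cover $e$. Taking $t=e_i$ shows that for each $i$ there is an $e'\in\cE$ with $e'_i\mid e_i$. So if $d\preceq e'$ for all $e'\in\cE$ then $d\preceq e$, and if $\sum_i1/e'_i$ converges for all $e'\in\cE$ then so does $\sum_i1/e_i$. This deals with (a) and (c). For (b), if $(e_{2i})$ is bounded, take $t$ to be a common multiple of its terms. We find an $e'\in\cE$ with $e'_{2i}\mid t$ for all $i$. The odd terms are treated in the same way.
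\end{proof}

Condition (iii) does not follow from the other two. Let $e_i=i!$. By Theorem~\ref{main}, some matrix admits exactly the sequences $d\preceq e$. But $e$ is covered by the two sequences
\[
 (2!,\,2!,\,4!,\,4!,\,6!,\ldots)\qquad\text{and}\qquad(1!,\,3!,\,3!,\,5!,\,5!,\ldots),
\]
as one sees from the parity of the largest $i$ with $i!\mid t$, and neither of them is $\preceq e$. So no such matrix can colour its variables.

We end with the application made in \cite{bl}. Let $A_d$ be obtained from $A$ by multiplying its $i$th column by $d_i$, for each $i$. The matrices $A_d$ all have the same images over $\Q$ and the same linear dependences between their rows, so they correspond to the same system of equations. Barber and Leader deduced from their example that one of them can be image partition regular while another is not. Since $A_d$ is image partition regular exactly when $A$ admits $d$, Theorem~\ref{main} describes all the ways in which image partition regularity can vary across such a family.

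\begin{thebibliography}{99}

\bibitem{bhl}
B.~Barber, N.~Hindman, and I.~Leader.
\newblock Partition regularity in the rationals.
\newblock {\em J. Combin. Theory Ser. A}, 120:1590--1599, 2013.

\bibitem{subgroups}
B.~Barber, N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Distinguishing subgroups of the rationals by their Ramsey properties.
\newblock arXiv:1405.0460.

\bibitem{columns}
B.~Barber, N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Partition regularity without the columns property.
\newblock arXiv:1401.1377.

\bibitem{bl}
B.~Barber and I.~Leader.
\newblock Partition regularity with congruence conditions.
\newblock arXiv:1304.5173.

\bibitem{survey}
N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Open problems in partition regularity.
\newblock {\em Combin. Probab. Comput.}, 12:571--583, 2003.

\bibitem{maximality}
N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Maximality of infinite partition regular matrices.
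\newblock arXiv:1408.2429.

\bibitem{duality}
N.~Hindman, I.~Leader, and D.~Strauss.
\newblock Duality for image and kernel partition regularity of infinite matrices.
\newblock arXiv:1609.03225.

\bibitem{kechris}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem{lev}
V.~F. Lev.
\newblock Optimal representations by sumsets and subset sums.
\newblock {\em J. Number Theory}, 62:127--143, 1997.

\bibitem{nathanson}
M.~B. Nathanson.
\newblock {\em Additive number theory: inverse problems and the geometry of sumsets}.
\newblock Springer, New York, 1996.

\bibitem{sarkozy}
A.~S\'ark\"ozy.
\newblock Finite addition theorems, I.
\newblock {\em J. Number Theory}, 32:114--130, 1989.

\end{thebibliography}
\end{document}
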